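\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Tr}{{\rm Tr}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Semiclassical calculation of the full time delay distribution in chaotic quantum scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the joint distribution of the proper time delays of a chaotic cavity from correlated classical trajectories, for any fixed number $M\ge1$ of open channels, with or without time reversal symmetry. The inputs are the usual diagrammatic rules for encounters and the Riemann--Siegel lookalike formula, applied to the cavity closed by an arbitrary mirror. From them we compute exactly all joint moments of the reaction matrix at complex energies. These moments determine the distribution of the scattering matrix as a function of energy, which turns out to be that of random matrix theory. No expansion in $1/M$ is made, so the result includes the algebraic tails and, in the presence of tunnel barriers, the terms that are exponentially small in $M$. We also prove the identity left open in Novaes's calculation of the time delay moments.
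\end{abstract}

\section{Introduction}

A chaotic cavity attached to a lead with $M$ propagating modes scatters waves of energy $E$ according to an $M\times M$ unitary matrix $S(E)$. We set $\beta=1$ if the system has time reversal symmetry and $\beta=2$ if it does not. We work in the universal regime, where the classical dwell time $\tau_D$ is much longer than the mixing and Ehrenfest times. The Heisenberg time is $T_H=M\tau_D$.

The duration of scattering is measured by the Wigner--Smith matrix \cite{smith}, $Q=-i\hbar S^\dagger dS/dE$. Its eigenvalues $\tau_1,\ldots,\tau_M$, the proper time delays, become random variables when the energy is sampled from a classically small window that contains many resonances.

Random matrix theory (RMT) predicts their complete distribution. For an ideal lead, the rates $\gamma_j=1/\tau_j$ follow the Laguerre ensemble \cite{bfb},
\be\label{lag} P(\gamma)\propto\prod_{i<j}|\gamma_i-\gamma_j|^\beta\prod_{j=1}^M\gamma_j^{\beta M/2}e^{-\beta T_H\gamma_j/2}.\ee
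The distribution is also known when the lead contains a tunnel barrier \cite{gst}. For $\beta=2$, $M\ge 2$ and reflection probability $R$, the Wigner time delay $\tau_W=\Tr(Q)/M$ satisfies \cite{fs}
\be\label{var} \frac{\langle\tau_W^2\rangle}{\tau_D^2}=1+\frac{2(1-R^{M+1})}{(1-R)^2(M^2-1)},\ee
and terms proportional to $R^{M+1}$ occur in higher moments as well \cite{araujo}.

The semiclassical approach tries to obtain such predictions from trajectories that differ only inside close encounters \cite{rs,mhbh,bk,ks}. Kuipers, Savin and Sieber \cite{kss} gave diagrammatic rules for the moments of $Q$. Novaes \cite{novaes} summed them for $\beta=2$ by means of a matrix integral, and reduced agreement with RMT to a combinatorial identity, established there for hook partitions. Barriers were included in \cite{nk}, where the term $R^{M+1}$ of (\ref{var}) is missing (a similar term in the conductance was found by a regularization procedure \cite{obn}). A recent review \cite{review} lists both the identity and the missing term as open problems.

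Even agreement to all orders in $1/M$ would not establish (\ref{lag}). That distribution has algebraic tails in the $\tau_j$, so at given $M$ only finitely many moments exist, and they do not determine it. For $M=1$ not even the variance exists. The tails come from times longer than $T_H$. For closed systems such times can be reached \cite{heusler,km,nm} through the Riemann--Siegel lookalike formula of Berry and Keating \cite{berry}. Scattering, however, depends on wave functions as well as on levels. We know of no derivation of (\ref{lag}) from classical trajectories, although for quantum graphs the equivalence with RMT has been obtained by supersymmetry \cite{pw}.

Here we give such a derivation, for every $M$ and for $\beta=1,2$. We close the lead with an arbitrary mirror and differentiate spectral determinants with respect to it, following Sieber's idea of expressing Green functions through determinants of perturbed systems \cite{sieber}. This produces the reaction matrix $K$, all of whose moments are finite at complex energies. The main step is to show that, to all orders in the encounter expansion, these derivatives reduce to an explicit differential operator in the energies. The same operator describes Gaussian wave functions in RMT. We then sum the diagrams and solve the moment problem, and find that the whole random function $S(E)$ has the RMT distribution. Like other results in this field, ours rests on semiclassical assumptions that have not been proved from the Schr\"odinger equation. They are stated as (A) and (B) in Section 2, and no further approximation is made.

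\section{Semiclassical approximation}

Write $E=E_0+2\hbar z/T_H$ and let $\langle\cdot\rangle$ be the average over $E_0$. In the variable $z$ the mean level spacing is $\pi$. The reaction matrix $K(z)$ is related to $S$ and $Q$ by
\be\label{KS} S=\frac{K+i}{K-i},\qquad Q=-T_H\frac{1}{K+i}\frac{dK}{dz}\frac{1}{K-i}.\ee
It obeys $K(z^*)=K(z)^\dagger$, has $\im K\le0$ for $\im z>0$, and is symmetric if $\beta=1$. Its poles are the levels of the cavity with the lead closed.

Now close the lead with a mirror whose reflection matrix is $r=(1-i\kappa)/(1+i\kappa)$, where $\kappa$ is Hermitian, and real if $\beta=1$. The levels become the zeros of $\det(1-rS)$ \cite{ds}. Since $1-\kappa K=(1+i\kappa)(1-rS)(1-S)^{-1}$, the spectral determinant of this closed system is
\be\label{Dk} \Delta_\kappa(z)=\Delta_0(z)\det[1-\kappa K(z)].\ee
Above the real axis it is represented by
\be \Delta^+_\kappa(z)=\det(1+i\kappa)\,e^{-i\pi\bar N(E_0)-iz}\,\zeta(z)\det[1-rS(z)],\ee
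where $\bar N$ is the Weyl counting function and $\zeta$ is the Gutzwiller product over periodic orbits that never touch the lead. The last factor, $\exp[-\sum_m\Tr(rS)^m/m]$, supplies the orbits that bounce off the mirror. Below the axis we have $\Delta^-_\kappa(z)=\Delta^+_\kappa(z^*)^*$, which contains $r^\dagger=r^{-1}$.

For distinct non-real $y_1,\ldots,y_k$, consider
\be \mathcal Z=\left\langle\prod_{j=1}^k\frac{\Delta_{\kappa_j}(x_j)}{\Delta_0(y_j)}\right\rangle=\left\langle\prod_{a=1}^{2k}\Delta_{\kappa_a}(z_a)^{-n_a}\right\rangle.\ee
The labels $a=j\le k$ have $z_a=x_j$ and $n_a=-1$, while the labels $a=k+j$ have $z_a=y_j$, $\kappa_a=0$ and $n_a=1$. Let $\mathcal L$ extract the part that is linear in each of $\kappa_1,\ldots,\kappa_k$ and multiply it by $(-1)^k$. By (\ref{Dk}),
\be\label{mom} \left\langle\prod_{j=1}^k\Tr[\kappa_jK(y_j)]\right\rangle=\mathcal L\mathcal Z\Big|_{x=y}.\ee
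These quantities span all joint moments of the elements of $K$ and their complex conjugates. We compute them from two assumptions.

\medskip
(A) \emph{Riemann--Siegel lookalike} \cite{berry,km,nm}. A denominator is replaced by $\Delta_0^{\epsilon_a}$, with $\epsilon_a$ the sign of $\im z_a$. A numerator is replaced by $\Delta_\kappa^++\Delta_\kappa^-$, so its sign $\epsilon_a$ is summed over. Put $q_a=\epsilon_an_a$. The Weyl factors average to zero unless $\sum_aq_a=0$, that is, unless the $n_a$ add up to zero among the labels of each sign. We call such choices of signs balanced. Thus
\be \mathcal Z=\sum_{\epsilon\ {\rm balanced}}\mathcal I_\epsilon.\ee
Each $\mathcal I_\epsilon$ is computed with untruncated orbit sums for $\epsilon_a\im z_a>0$, summed by Borel's method if its series diverges \cite{heusler}, and continued analytically in the $x_j$. Note that the lookalike formula is applied only to closed systems without losses.

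\medskip
(B) \emph{Encounter rules}. For labels $a_p$ of sign $+$ and $b_p$ of sign $-$, define
\be\label{V} V(a_1,b_1,\ldots,a_l,b_l)=M-\Tr\left(r_{a_1}r_{b_1}^{-1}\cdots r_{a_l}r_{b_l}^{-1}\right)-2i\sum_{p=1}^l(z_{a_p}-z_{b_p}).\ee
Then $\mathcal I_\epsilon$ is the product of three factors. The first is the smooth part,
\be\label{pre} \prod_{a=1}^{2k}e^{iq_az_a}\det(1+i\epsilon_a\kappa_a)^{-n_a}.\ee
The second is the diagonal approximation, $\prod_{a,b}V(a,b)^{-2n_an_b/\beta}$, where in products over $a,b$ we always take $\epsilon_a=+$ and $\epsilon_b=-$. The third is the sum over encounter diagrams, with their usual symmetry factors. In a diagram, an orbit belonging to determinant $a$ has weight $n_a$, an edge shared by orbits $a$ and $b$ has weight $1/V(a,b)$, and an encounter of $l\ge2$ stretches has weight $-V(a_1,b_1,\ldots,a_l,b_l)$, with the labels read cyclically around the vertex.

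\medskip
These are the standard rules of the open cavity in rearranged form. Those rules \cite{mhbh,bk,ks} are given by (\ref{V}) without the trace, together with the requirement that paired trajectory ends lie in the same channel. In $\Tr(rS)^m$ the ends are joined by mirrors. The sum over channels therefore ties the ends into new vertices, of any valence $2l\ge2$, with weight $\Tr(r_{a_1}r_{b_1}^{-1}\cdots r_{a_l}r_{b_l}^{-1})$. For $l\ge2$ this weight adds to that of an encounter. For $l=1$ it is summed as a geometric series along each edge, and as a logarithmic series along each diagonal pair. The outcome is (\ref{V}). For $r_a=1$ we recover the rules for closed systems \cite{heusler}, and the same mechanism underlies the rules for tunnel barriers \cite{whitney}.

Following the method of \cite{matrix,mn}, we generate the diagrams with a matrix integral. Suppose for the moment that all $n_a$ are positive integers. Give label $a$ a block of size $N_a=2n_a/\beta$, with projector $P_a$, and let $N_\pm$ be the total size of the blocks of sign $\pm$. Let $Z$ be an $N_+\times N_-$ matrix with $ZZ^\dagger<1$, real for $\beta=1$ and complex for $\beta=2$, and set
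\be G=U\Lambda U^{-1},\qquad U=\begin{pmatrix}1&iZ\\-iZ^\dagger&1\end{pmatrix},\qquad\Lambda=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.\ee
With $\hat z=\sum_az_aP_a$ and $\hat\kappa=\sum_aP_a\otimes\kappa_a$, the integral is
\be\label{int} \mathcal I_\epsilon=\int d\mu\;e^{\frac{i\beta}{2}\Tr(\hat zG)}\det(1+i\hat\kappa G)^{-\beta/2},\qquad d\mu=\frac{dZ}{\det(1-ZZ^\dagger)^{\beta(N_++N_-)/2}},\ee
understood as a power series in the $\kappa_a$. The flat measure is normalized so that $e^{-\frac\beta2\Tr ZZ^\dagger}$ has unit integral over all $Z$. Eq.~(\ref{int}) has the form of a replica version of the sigma model of \cite{vwz}, but here it only serves to count diagrams.

Let us check that it does so. The diagonal blocks of $G$ are $1+2ZZ^\dagger(1-ZZ^\dagger)^{-1}$ and $-1-2Z^\dagger Z(1-Z^\dagger Z)^{-1}$. Writing $1+i\hat\kappa G=(U+i\hat\kappa U\Lambda)U^{-1}$ gives
\be \det(1+i\hat\kappa G)=\frac{\det(1-\hat r_+Z\hat r_-^{-1}Z^\dagger)}{\det(1-ZZ^\dagger)^M}\prod_a\det(1+i\epsilon_a\kappa_a)^{N_a},\ee
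where $\hat r_\pm$ are the two blocks of $\sum_aP_a\otimes r_a$. The integrand is therefore (\ref{pre}) times the exponential of
\be -\frac\beta2\sum_{l\ge1}\frac1l\sum_{a_p,b_p}V(a_1,b_1,\ldots,a_l,b_l)\,\Tr\left(P_{a_1}ZP_{b_1}Z^\dagger\cdots P_{a_l}ZP_{b_l}Z^\dagger\right).\ee
The Gaussian term, $l=1$, integrates to the diagonal approximation and has propagator $1/V(a,b)$. The other terms are the vertices. Under Wick's rule a closed index loop is a periodic orbit and has weight $N_a$, which is $n_a$ times the number of directions in which it can be traversed. The density in $d\mu$ produces extra vertices, proportional to $N_++N_-$, and these vanish at the physical values $n_a=\pm1$.

To reach those values, order the series by putting $z\to z/h$ with $h\to0^+$. Finitely many diagrams contribute to each order in $h$. After the factor $e^{i\sum q_az_a}\prod_{a,b}[-2i(z_a-z_b)]^{-2n_an_b/\beta}$ is removed, every coefficient is rational in the energies and polynomial in the $n_a$. For positive integers $n_a$ and $\epsilon_a\im z_a>0$, each Taylor coefficient of (\ref{int}) in the $\kappa_a$ is an absolutely convergent integral, and the diagrammatic series is its Laplace expansion around $Z=0$. An identity between such integrals, with coefficients polynomial in the $n_a$, thus holds order by order at $n_a=\pm1$ too.

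\section{Computing the integral}

\subsection{Dependence on the mirrors}

Expand the determinant in (\ref{int}) as $\exp[\frac\beta2\sum_l\frac{(-i)^l}{l}\Tr(\hat\kappa G)^l]$. Its multilinear part is a sum over permutations,
\be\label{cyc} \mathcal L\det(1+i\hat\kappa G)^{-\beta/2}=\sum_{\pi\in S_k}\prod_{c\in\pi}\Tr(\kappa_{c_1}\cdots\kappa_{c_l})\,W_c,\ee
where $c=(c_1,\ldots,c_l)$ runs over the cycles of $\pi$ and
\be W_c=\frac\beta2\,i^l\,\Tr(P_{c_1}G\cdots P_{c_l}G).\ee
Averages of this type are known from Harish-Chandra integrals \cite{pe}. Ours can be found directly, because every label appears only once.

The matrices $G$ form the orbit of $\Lambda$ under $U(N_+,N_-)$ for $\beta=2$, or $O(N_+,N_-)$ for $\beta=1$, the group being conjugated by ${\rm diag}(1,-i)$. The measure $d\mu$ is the invariant one, and for $\beta=1$ the matrix $G$ is symmetric. Write $F\simeq F'$ if $F$ and $F'$ have the same integral with weight $e^{\frac{i\beta}{2}\Tr(\hat zG)}d\mu$. This weight decays exponentially, so invariance under $\delta G=[X,G]$ gives
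\be\label{ward} \delta F+\frac{i\beta}{2}\Tr([\hat z,X]G)\,F\simeq0\ee
for every polynomial $F$ in the elements of $G$. The identity is complex linear in $X$. Hence $X$ may be any matrix if $\beta=2$, and any antisymmetric matrix if $\beta=1$.

Take a cycle $c=(m,j,c_3,\ldots,c_l)$, an index $\alpha$ in block $j$ and an index $\alpha'$ in block $m$. In terms of matrix units, choose $X=e_{\alpha\alpha'}$ for $\beta=2$ and $X=e_{\alpha\alpha'}-e_{\alpha'\alpha}$ for $\beta=1$. In both cases $\frac{i\beta}{2}\Tr([\hat z,X]G)=i(x_j-x_m)G_{\alpha'\alpha}$. Let
\be F=Y_{\alpha\alpha'}\Phi,\qquad Y=GP_{c_3}G\cdots P_{c_l}G,\ee
where $Y=G$ if $l=2$, and $\Phi$ is any product of $W$'s whose labels are not in $c$. Since $X$ commutes with all projectors other than $P_j$ and $P_m$, we have $\delta\Phi=0$ and $\delta Y_{\alpha\alpha'}=[X,Y]_{\alpha\alpha'}=Y_{\alpha'\alpha'}-Y_{\alpha\alpha}$. Summing (\ref{ward}) over $\alpha$ and $\alpha'$ yields
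\be (x_j-x_m)\,W_{(m,j,c_3,\ldots)}\Phi\simeq\left[N_mW_{(j,c_3,\ldots)}-N_jW_{(m,c_3,\ldots)}\right]\Phi.\ee
This is a recursion for divided differences. Induction on $l$, using
$$\frac{1}{x_p-x_j}-\frac1{x_p-x_m}=\frac{x_j-x_m}{(x_p-x_j)(x_p-x_m)},$$
shows that
\be W_c\,\Phi\simeq\sum_{j\in c}\Bigg(\prod_{m\in c,\,m\ne j}\frac{N_m}{x_j-x_m}\Bigg)W_{(j)}\Phi.\ee

We apply this to the cycles of (\ref{cyc}) one after the other. Inserting $W_{(j)}=\frac{i\beta}2\Tr(P_jG)$ in the integral is the same as differentiating it with respect to $x_j$. At the physical values $N_m=-2/\beta$ we obtain, to all orders and for each choice of signs,
\be\label{key} \mathcal L\mathcal I_\epsilon=\mathcal D\,\mathcal I^0_\epsilon,\ee
where $\mathcal I_\epsilon^0$ is the value of $\mathcal I_\epsilon$ at $\kappa=0$ and
\be\label{D} \mathcal D=\sum_{\pi\in S_k}\prod_{c\in\pi}\Bigg[\left(\frac2\beta\right)^{l-1}\Tr(\kappa_{c_1}\cdots\kappa_{c_l})\sum_{j\in c}\Bigg(\prod_{m\in c,\,m\neq j}\frac1{x_m-x_j}\Bigg)\frac{\partial}{\partial x_j}\Bigg].\ee
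Different cycles involve different variables, so their operators commute. The number of channels enters only through the traces.

\subsection{The integral at $\kappa=0$}

Change variables to $B=(1-ZZ^\dagger)^{-1/2}Z$, as was done for $\beta=2$ in \cite{heusler}. The squared singular values $\xi$ of $Z$ become $\xi/(1-\xi)$. The flat measure has radial part $\prod_i\xi_i^{\beta(|N_+-N_-|+1)/2-1}\prod_{i<j}|\xi_i-\xi_j|^\beta$, from which $d\mu=\det(1+BB^\dagger)^{\beta/2-1}dB$. Therefore
\be \mathcal I^0_\epsilon=e^{i\sum q_az_a}\int dB\,\det(1+BB^\dagger)^{\beta/2-1}\,e^{i\beta\sum_{a,b}(z_a-z_b)\Tr(P_aBP_bB^\dagger)},\ee
which we write as
\be\label{I0} \mathcal I^0_\epsilon=J\,e^{i\sum q_az_a}\prod_{a,b}[-2i(z_a-z_b)]^{-2n_an_b/\beta}.\ee
For $\beta=2$ the integral is Gaussian and $J=1$, in agreement with \cite{mn}.

For $\beta=1$, write $\det(1+BB^T)^{-1/2}$ as the average of $e^{-|B^T\psi|^2/2}$ over a standard Gaussian vector $\psi\in\mathbb R^{N_+}$, and integrate over each column of $B$. Since the coefficients of the series are rational, it is enough to take $z_a=iv_a$ with distinct real $v_a$. Then
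\be J=\Bigg\langle\prod_b\Big(1+\sum_a\frac{u_a}{v_a-v_b}\Big)^{-n_b}\Bigg\rangle_u,\ee
where $a$ has sign $+$, $b$ has sign $-$, and the $u_a=|P_a\psi|^2/2$ are independent with densities $u^{n_a-1}e^{-u}/\Gamma(n_a)$.

We now use the substitution of Dixon and Anderson \cite{anderson},
\be 1+\sum_a\frac{u_a}{v_a-v}=\prod_a\frac{v_a+\sigma_a-v}{v_a-v}.\ee
It maps positive $u_a$ bijectively to positive $\sigma_a$ for which the points $v_a+\sigma_a$ interlace the $v_a$. Comparing the two sides at infinity and at the poles gives $\sum u_a=\sum\sigma_a$ and $u_a=\sigma_a\prod_{a'\ne a}[1+\sigma_{a'}/(v_{a'}-v_a)]$. The Jacobian is a Cauchy determinant, equal to $\prod_{a<a'}[1+(\sigma_{a'}-\sigma_a)/(v_{a'}-v_a)]$. Dropping the upper limits on the $\sigma_a$ causes an error exponentially small in $1/h$, so to all orders
\be\label{J} J=\Bigg\langle\prod_{a<a'}\phi_{aa'}\prod_{a,b}\Big(1+\frac{\sigma_a}{v_a-v_b}\Big)^{-n_b}\Bigg\rangle_\sigma,\ee
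where $a$ and $a'$ both have sign $+$ and
\be \phi_{aa'}=(1+\theta'-\theta)(1+\theta')^{n_a-1}(1-\theta)^{n_{a'}-1},\qquad(\theta,\theta')=\frac{(\sigma_a,\sigma_{a'})}{v_{a'}-v_a}.\ee
The $\sigma_a$ are independent, with moments $\langle\sigma_a^m\rangle=n_a(n_a+1)\cdots(n_a+m-1)$. Each order of (\ref{J}) is polynomial in the $n_a$, and we may pass to $n_a=\pm1$.

If $n_a=-1$, all moments of $\sigma_a$ beyond the first vanish, so we can set $\sigma_a^2=0$. With this rule,
\be \phi_{aa'}=(1+n_{a'}\theta'-n_a\theta)^{n_an_{a'}}.\ee
This is immediate for $(n_a,n_{a'})=(1,1)$. For $(-1,1)$ both sides equal $(1+\theta')^{-1}-\theta(1+\theta')^{-2}$, and $(1,-1)$ is the same case with the labels exchanged. For $(-1,-1)$ we have $(1+\theta'-\theta)(1-2\theta')(1+2\theta)=1-\theta'+\theta$. By the same rule, the last factor in (\ref{J}) equals $[1+n_a\sigma_a/(v_a-v_b)]^{-n_an_b}$.

Order the $2k$ labels so that those of sign $+$ come first and the $q_a$ alternate as $1,-1,1,\ldots$ With products running over all pairs of labels, define
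\be \Pi(z)=\prod_{a<a'}(z_a-z_{a'})^{n_an_{a'}},\qquad\Omega(z)=\prod_{a<a'}(z_a-z_{a'})^{q_aq_{a'}}.\ee
We have shown that $J=\langle\Omega(\tilde z)\rangle_\sigma/\Omega(z)$, where $\tilde z_a=z_a+in_a\sigma_a$ if $\epsilon_a=+$ and $\tilde z_a=z_a$ otherwise. For balanced signs the factors $-2i$ cancel in (\ref{I0}), and the product there is $\Omega/\Pi$. Hence $\mathcal I^0_\epsilon=e^{i\sum q_az_a}\langle\Omega(\tilde z)\rangle_\sigma/\Pi(z)$.

But $\Omega$ is the Cauchy determinant of $1/(z_a-z_{a'})$, with rows $q_a=1$ and columns $q_{a'}=-1$. Each $\sigma_a$ occurs in a single row or column, so the average can be taken entry by entry. Indicating signs by superscripts, the rows are the $y^+$ and $x^-$, and the columns are the $x^+$ and $y^-$. We get
\be\label{det} \mathcal I_\epsilon^0=\frac{1}{\Pi(z)}\det\big[f(z_a,z_{a'})\big]_{q_a=1,\;q_{a'}=-1},\ee
where, with $\omega=z_a-z_{a'}$,
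\begin{align}
f(y^+,x^+)&=\frac{e^{i\omega}}{\omega},\qquad f(x^-,y^-)=\frac{e^{i\omega}}{\omega},\label{f1}\\
f(x^-,x^+)&=e^{i\omega}\left(\frac1\omega+\frac i{\omega^2}\right),\label{f2}\\
f(y^+,y^-)&=e^{i\omega}\int_0^\infty\frac{e^{-\sigma}d\sigma}{\omega+i\sigma}=-i\int_1^\infty\frac{e^{i\omega t}}{t}\,dt.\label{f3}
\end{align}
In the entry $(y^+,x^+)$ the shift of $\omega$ is $i(\sigma_a+\sigma_{a'})$, whose moments all vanish because $n_a+n_{a'}=0$. The only series that does not terminate is $\sum_mm!(-i)^m/\omega^{m+1}$. In (\ref{f3}) we have written its Borel sum, which is unambiguous since $\im\omega>0$. It does not depend on the $x_j$, so Borel summation commutes with $\mathcal D$.

Eq.~(\ref{det}) also holds for $\beta=2$ if (\ref{f2}) and (\ref{f3}) are replaced by zero. The determinant then splits into one Cauchy determinant for each sign, and division by $\Pi$ leaves (\ref{I0}) with $J=1$.

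Combining (\ref{mom}), (\ref{key}) and (\ref{det}), the semiclassical moments of the reaction matrix are given by the finite sum
\be\label{final} \left\langle\prod_{j=1}^k\Tr[\kappa_jK(y_j)]\right\rangle=\mathcal D\sum_{\epsilon\ {\rm balanced}}\frac{\det[f(z_a,z_{a'})]}{\Pi(z)}\Bigg|_{x=y}.\ee
The poles of the determinants at $x_j=y_j$ are cancelled by the zeros of $1/\Pi$. For example, when $\beta=2$ and $\eta>0$,
\be \big\langle\Tr[\kappa_1K(i\eta)]\,\Tr[\kappa_2K(-i\eta)]\big\rangle=\Tr(\kappa_1)\Tr(\kappa_2)\left(1+\frac{1-e^{-4\eta}}{4\eta^2}\right)+\frac{\Tr(\kappa_1\kappa_2)}{\eta}.\ee
The exponential comes from the term in which each $x_j$ has the sign opposite to that of $y_j$.

\section{Agreement with random matrix theory}

In RMT the levels $E_\nu$ are the eigenvalues of a matrix from the Gaussian orthogonal or unitary ensemble, of even dimension $\mathcal N\to\infty$, scaled to have mean spacing $\pi$ at the origin. For an ideal lead,
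\be\label{KR} K(z)=\sum_{\nu}\frac{w_\nu w_\nu^\dagger}{z-E_\nu},\qquad\Delta(z)=\prod_\nu(z-E_\nu),\ee
where the $w_\nu$ are Gaussian vectors in $\mathbb R^M$ or $\mathbb C^M$, independent of each other and of the levels, with $\langle w_\nu w_\nu^\dagger\rangle=1$. Our main result is the following.

\medskip
\emph{Let $\beta\in\{1,2\}$ and $M\ge1$. For every $k$, the semiclassical moments (\ref{final}) are the limits as $\mathcal N\to\infty$ of the moments of (\ref{KR}). There is exactly one distribution of analytic functions $K(z)$ with these moments. Consequently, under (A) and (B), the matrices $S$ and $Q$ at any finite set of energies have the joint distribution given by RMT, and the proper time delays obey (\ref{lag}).}
\medskip

We first compare the moments. At fixed levels, $\log\langle e^{w^\dagger Xw}\rangle=\sum_l(2/\beta)^{l-1}\Tr(X^l)/l$, with $X$ symmetric if $\beta=1$. The average of $\prod_j\Tr[\kappa_jK(y_j)]$ over the $w_\nu$ is therefore a sum over permutations, in which a cycle $c$ contributes $(2/\beta)^{l-1}\Tr(\kappa_{c_1}\cdots\kappa_{c_l})$ times
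\be \sum_\nu\prod_{j\in c}\frac1{y_j-E_\nu}=\sum_{j\in c}g(y_j)\prod_{m\in c,\,m\ne j}\frac{1}{y_m-y_j},\qquad g=\frac{\Delta'}{\Delta}.\ee
The same operator (\ref{D}) has appeared:
\be\label{DR} \left\langle\prod_{j=1}^k\Tr[\kappa_jK(y_j)]\right\rangle_{RMT}=\mathcal D\,\mathcal R_{\mathcal N}\Big|_{x=y},\qquad\mathcal R_{\mathcal N}=\left\langle\prod_{j=1}^k\frac{\Delta(x_j)}{\Delta(y_j)}\right\rangle_{RMT}.\ee

Borodin and Strahov \cite[Theorems 1.3.1 and 1.3.2]{bs} proved that, for distinct arguments,
\be\label{BS} \lim_{\mathcal N\to\infty}\mathcal R_{\mathcal N}=\frac{{\rm Pf}[A(z_a,z_{a'})]}{\Pi(z)}.\ee
The right-hand side does not depend on the order of the labels. The kernel $A$ is antisymmetric, and $A(x,y)=e^{\pm i(y-x)}/(x-y)$ for $\pm\im y>0$. For $\beta=2$ all other entries vanish. For $\beta=1$,
\be A(x,x')=-\frac1\pi\frac{\partial}{\partial x}\frac{\sin(x-x')}{x-x'},\qquad A(y^+,y^-)=2\pi i\int_1^\infty\frac{e^{i(y^+-y^-)t}}{t}\,dt,\ee
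and $A(y,y')=0$ when $y$ and $y'$ lie in the same half plane.

Split each sine into exponentials, and collect the terms of the Pfaffian that contain $\prod_je^{-i\epsilon_jx_j}$. In these terms a label with $q=1$ is always paired with a label with $q=-1$. So $\epsilon$ is balanced, and in the alternating order the terms add up to a determinant. Its entries are (\ref{f1}) and, for $\beta=1$, (\ref{f2}) multiplied by $-1/(2\pi)$ and (\ref{f3}) multiplied by $-2\pi$. These constants are removed by dividing the rows $y^+$ by $-2\pi$ and multiplying the equally many columns $x^+$ by $-2\pi$. Hence (\ref{BS}) is exactly $\sum_\epsilon\mathcal I^0_\epsilon$.

To exchange $\mathcal D$ with the limit we need a bound. Any polynomial with real zeros satisfies
\be\label{poly} |\Delta(x)|\le\max_\pm|\Delta(\pm L+4iL)|\qquad\text{for }|x|\le L.\ee
Indeed, let $\varphi(\xi)=\log[(\xi-E_\nu)^2+16L^2]$ and $D=e^{\varphi({\rm Re}\,x)}$. On $[-L,L]$ we have $\varphi''\ge-2e^{-\varphi}\ge-8/D$, so $\varphi$ exceeds its chord by at most $4L^2/D$. On the other hand, $\log|x-E_\nu|^2\le\varphi({\rm Re}\,x)-15L^2/D$. Thus $\log|x-E_\nu|^2$ lies below the chord, and summing over $\nu$ gives (\ref{poly}).

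It follows that, for every positive integer $p$ and non-real $y$,
\be\label{bound} \sup_{\mathcal N}\Big\langle\sup_{|x|\le L}\big|\Delta(x)/\Delta(y)\big|^{2p}\Big\rangle<\infty,\ee
because this average is bounded by finitely many averages of the type (\ref{BS}). Their arguments can be made distinct by using several radii larger than $L$ and by moving the copies of $y$ towards the real axis, which only decreases $|\Delta(y)|$. By H\"older's inequality and Vitali's theorem, (\ref{BS}) holds locally uniformly in the $x_j$ and may be differentiated. So (\ref{DR}) converges to (\ref{final}).

\subsection{From moments to distributions}

Carath\'eodory's inequality, applied to $\log[\Delta(x)/\Delta(i)]$ in the disc $|x-i|<1$, gives $e^{|g(i)|}\le\sup_{|x|\le2}|\Delta(x)/\Delta(i)|^2$. By (\ref{bound}), $\langle e^{|g(i)|}\rangle$ is bounded in $\mathcal N$.

Let $u$ be a unit vector, real if $\beta=1$. The real and imaginary parts of $u^\dagger K(i)u$ each have the form $H=\sum_\nu b_\nu|u^\dagger w_\nu|^2$, where $|b_\nu|\le1$ and both $|\sum b_\nu|$ and $\sum b_\nu^2$ are at most $|g(i)|$. Using $-\log(1-t)\le t+t^2$ for $|t|\le1/2$, the average at fixed levels satisfies
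\be \langle e^{\pm H/4}\rangle_w=\prod_\nu\left(1\mp\frac{b_\nu}{2\beta}\right)^{-\beta/2}\le e^{|g(i)|}.\ee
So $\|K(i)\|$ has an exponential moment that is bounded in $\mathcal N$.

Next, compare $K(z)-K(i)=(i-z)\sum_\nu w_\nu w_\nu^\dagger/[(z-E_\nu)(i-E_\nu)]$ with $-\im K(i)=\sum_\nu w_\nu w_\nu^\dagger/|i-E_\nu|^2$. If $z$ is at distance at least $\delta$ from all levels, we find
\be\label{nev} \|K(z)\|\le\left(1+|z-i|+\frac{|z-i|^2}{\delta}\right)\|K(i)\|.\ee
By the Nevanlinna representation, this holds for the reaction matrix of the cavity as well.

Eq.~(\ref{nev}) and Montel's theorem show that the functions (\ref{KR}) form a tight family of random analytic functions in the upper half plane. Any limit point has the moments (\ref{final}), extended by continuity to coinciding energies, and has a finite exponential moment at each point. A distribution with exponential moments is determined by its moments. Hence there is exactly one distribution with moments (\ref{final}); let $K_\infty$ have this distribution. The content of (A) and (B) is that the moments of the cavity tend to (\ref{final}) as $\hbar\to0$. By (\ref{nev}) and the method of moments, its reaction matrix also converges in distribution to $K_\infty$.

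It remains to reach the real axis. In both systems the mean level density is $1/\pi$, so the probability of a level within $2\delta$ of a given real energy is $O(\delta)$. Outside this event, (\ref{nev}) bounds $K$ in the disc of radius $\delta$ around that energy. By Vitali's theorem, convergence in the upper half of the disc then implies convergence of $K$ and $dK/dz$ at its centre, to the values given by analytic continuation of $K_\infty$. Letting $\delta\to0$, we see that $K$ and $dK/dz$, at any finite set of real energies, have the same limiting distribution in the cavity as in RMT. By (\ref{KS}) so do $S$ and $Q$. The RMT distribution of the proper time delays is (\ref{lag}) \cite{bfb}, which completes the proof.

For a single channel, for instance, we obtain the density $P(\tau)\propto\tau^{-2-\beta/2}e^{-\beta T_H/(2\tau)}$ for all $\tau>0$. Tunnel barriers require no further work, since the scattering matrix with barriers is a fixed, energy independent function of the one without them. The semiclassical distribution of $Q$ thus agrees with RMT for arbitrary reflection probabilities in the channels. In particular, its second moment is (\ref{var}), including the term $R^{M+1}$.

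\subsection{The perturbative moments}

Finally we settle the identity of \cite{novaes}, which does not involve assumption (A). For a partition $\lambda$, let $\lambda'$ be its conjugate, $s_\lambda$ the Schur polynomial and $d_\lambda$ the dimension of the corresponding representation of the permutation group. Let $[x]^\lambda=\prod_{(i,j)\in\lambda}(x+j-i)$, and let $t_\lambda$ be the product of the non-zero contents $j-i$. Define $C_{\lambda,\rho}$ by $s_\lambda(X/(1-X))=\sum_{\rho\supset\lambda}C_{\lambda,\rho}s_\rho(X)$. The semiclassical value of $\langle s_\lambda(Q)\rangle$ found in \cite{novaes} agrees with RMT if, as power series in $1/M$,
\be\label{conj} \sum_{\rho}C_{\lambda,\rho}\frac{d_\rho t_\rho^2}{|\rho|!\,[M]^\rho}=\frac{d_\lambda t_\lambda^2}{|\lambda|!\,[M]^{\lambda'}},\ee
where $\rho\supset\lambda$ has the same number of zero contents as $\lambda$.

Give $X\in[0,1]^N$ the density proportional to $\prod_i(1-X_i)^{M-2N}\prod_{i<j}(X_i-X_j)^2$, with $N$ at least the length of $\lambda$. Then $Y=X/(1-X)$ has density proportional to $\prod_i(1+Y_i)^{-M}\prod_{i<j}(Y_i-Y_j)^2$, and for large $M$
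\be\label{two} \langle s_\rho(X)\rangle=\frac{d_\rho}{|\rho|!}\frac{([N]^\rho)^2}{[M]^\rho},\qquad\langle s_\lambda(Y)\rangle=\frac{d_\lambda}{|\lambda|!}\frac{([N]^\lambda)^2}{[M-2N]^{\lambda'}}.\ee
The first formula is Kadell's integral \cite{kadell}. For the second, put $m_i=\lambda_i+N-i$ and write one Vandermonde in the basis $(1+Y)^j$, $0\le j<N$. Andr\'eief's identity gives the determinant of $m_i!\,\Gamma(M-j-m_i-1)/\Gamma(M-j)$. Up to a factor independent of $\lambda$, this is $\prod_{i<j}(m_i-m_j)\prod_im_i!\,\Gamma(M-N-m_i)$. Dividing by its value at the empty partition, and using $s_\lambda(1^N)=d_\lambda[N]^\lambda/|\lambda|!$, we get (\ref{two}).

As $M\to\infty$ at fixed $N$ the density concentrates at $X=0$. The asymptotic series of $\langle s_\lambda(Y)\rangle$ can then be found by averaging its Taylor series in $X$ term by term, so
\be \sum_{\rho\supset\lambda}C_{\lambda,\rho}\frac{d_\rho}{|\rho|!\,[M]^\rho}\prod_{(i,j)\in\rho/\lambda}(N+j-i)^2=\frac{d_\lambda}{|\lambda|!\,[M-2N]^{\lambda'}}.\ee
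Each power of $1/M$ receives finitely many terms, and its coefficient is a polynomial in $N$. We may therefore set $N=0$. The product vanishes if $\rho/\lambda$ contains a box of zero content, and equals $t_\rho^2/t_\lambda^2$ otherwise. This proves (\ref{conj}) for every $\lambda$.

\end{document}
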